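\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Blowup near sign-changing stationary solutions]
{An elementary proof of blowup near sign-changing stationary solutions
in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a radial sign-changing stationary solution of the Dirichlet problem
for $v_t-\Delta v=|v|^{p-1}v$ in the unit disc. Dickstein, Pacella and Sciunzi
proved that, for large $p$, the initial value $\lambda u$ leads to blowup in
finite time whenever $\lambda\ne1$ is close to $1$. We give a short
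self-contained proof, in which $p$ stays fixed and no limit problem appears.
It shows that the result holds for every $p\ge5$, whatever the number of nodal
regions of $u$.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{NLH}
\begin{cases}
v_t-\Delta v=|v|^{p-1}v & \text{in }\Omega\times(0,T),\\
v=0 & \text{on }\partial\Omega\times(0,T),\\
v(0)=v_0 & \text{in }\Omega,
\end{cases}
\end{equation}
in the unit ball $\Omega$ of $\R^N$. Here $p>1$, and $v_0$ belongs to the space
$C_0(\Omega)$ of continuous functions on $\overline\Omega$ that vanish on
$\partial\Omega$. This space splits into the set $\G$ of initial values whose
solution is global and the set $\B$ of those whose solution blows up in finite
time. The set $\G$ contains every classical solution of the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega,\qquad
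u=0\quad\text{on }\partial\Omega.
\end{equation}

If $v_0\in\G$ is nonnegative, then $\lambda v_0\in\G$ for $0\le\lambda\le1$, by
comparison. Cazenave, Dickstein and Weissler \cite{CDW1} discovered that this
can fail when $v_0$ changes sign. For $N\ge3$ and $p$ slightly below
$(N+2)/(N-2)$, they showed that a radial sign-changing solution $u$ of
\eqref{LE} satisfies $\lambda u\in\B$ for all $\lambda\neq1$ near $1$. In
particular $\G$ is not star-shaped about the origin. The case $N=3$ with $p$
near $1$ is treated in \cite{CDW4}, and general domains with $N\ge3$ in
\cite{MPS}. The planar case is due to Dickstein, Pacella and Sciunzi
\cite[Theorem~1.1]{DPS}. They obtained the same conclusion for $p>p^*(\KK)$,
where $\KK$ is the number of nodal regions of $u$ and $p^*(\KK)$ is not
explicit.

Our aim is to give a simple proof of their theorem, in the following stronger
form. From now on $N=2$.

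\begin{thm}\label{main}
Let $p\ge5$ and let $u$ be a radial solution of \eqref{LE} with $\KK\ge2$ nodal
regions. There is $\varepsilon>0$ such that
\[
\lambda u\in\B\qquad\text{whenever }0<|\lambda-1|<\varepsilon.
\]
\end{thm}

The dependence of $p^*$ on $\KK$, which is noted as a limitation in \cite{DPS},
is thus removed. As in that paper, $\varepsilon$ may depend on $u$, that is, on
$p$ and $\KK$. We do not claim that the exponent $5$ is optimal.

Let $\varphi_1>0$ be a first eigenfunction of the operator
$L=-\Delta-p|u|^{p-1}$ in $\Omega$, with Dirichlet boundary condition. Like the
earlier proofs, ours passes through a criterion of Cazenave, Dickstein and
Weissler \cite{CDW1,CDW3}; see also \cite[Proposition~1.2]{DPS}. We state the
case that we need, and we shall include its proof.

\begin{prop}\label{criterion}
Let $p\ge2$ and let $u$ be a radial sign-changing solution of \eqref{LE} with
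$\int_\Omega u\varphi_1\ne0$. Then $\lambda u\in\B$ for all $\lambda\ne1$
sufficiently close to $1$.
\end{prop}

The difficulty lies in checking the hypothesis, and it is here that our
argument differs from the earlier ones.

\begin{thm}\label{sign}
Let $p\ge5$ and let $u$ be a radial solution of \eqref{LE} with $u(0)>0$. Then
\[
\int_\Omega u\,\varphi_1>0.
\]
\end{thm}

In \cite{DPS} this inequality is obtained by letting $p\to\infty$. A minimax
argument gives an energy bound, and the asymptotic results of \cite{AG,GGP}
control the solutions. A rescaling of $u$ converges to a solution of the
Liouville equation $-\Delta z=e^z$ in $\R^2$, and the rescaled first eigenvalue
and eigenfunction of $L$ are shown to converge as well. De Marchis and Ianni
\cite{DI} gave a second proof, which also covers certain nonradial solutions.
It too relies on an energy bound, on the Liouville limit and on the convergence
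of the first eigenfunction.

We use none of these tools. Rescale $u$ to a solution $U$ in a disc $B$, with
$U(0)=1$. Let $-\mu$ and $\varphi>0$ be the first eigenvalue and eigenfunction
of the linearization at $U$. Integrating the equation of $\varphi$ against $U$
and against the constant $1$ gives
\begin{equation}\label{key}
\frac{p\mu}{p-1}\int_B U\varphi\ \ge\
\int_B\Big(\mu-p|U|^{p-1}(1-U)\Big)\varphi .
\end{equation}
The main observation is that, for $p\ge5$, the integrand on the right is
positive at every point. Consequently we need to know nothing about $\varphi$
except its sign. Indeed, the radial equation gives $-e^{-1/2}\le U\le1$, which
implies $p|U|^{p-1}(1-U)<10/9$, and one polynomial test function gives
$\mu\ge10/9$.

Section~\ref{prelim} contains the pointwise bounds on $U$. In
Section~\ref{spectral} we estimate $\mu$ and prove \eqref{key}. The three
statements above are proved in Section~\ref{proofs}.

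\section{Preliminary results}\label{prelim}

A nontrivial radial solution $u$ of \eqref{LE} has $u(0)\ne0$, by uniqueness for
the radial initial value problem. In this section and the next we assume
$u(0)>0$, and we set
\[
R=u(0)^{\frac{p-1}2},\qquad B=\{x\in\R^2:|x|<R\},\qquad
U(x)=\frac{u(x/R)}{u(0)}.
\]
Then $-\Delta U=|U|^{p-1}U$ in $B$. As a function of $r=|x|$, $U$ satisfies
\begin{equation}\label{ode}
(rU')'=-r|U|^{p-1}U,\qquad U(0)=1,\quad U'(0)=0,\quad U(R)=0.
\end{equation}

\begin{prop}\label{bounds}
For every $p>1$ the following inequalities hold on $[0,R]$.
\begin{itemize}
\item[i)] $|U|\le1$.
\item[ii)] $U\ge1-r^2/4$. In particular, $R\ge2$.
\item[iii)] $U\ge-e^{-1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the usual energy $F=\frac{p+1}2(U')^2+|U|^{p+1}$. By \eqref{ode},
\begin{equation}\label{energy}
F'=-\frac{p+1}{r}\,(U')^2,\qquad (r^2F)'=2r|U|^{p+1}.
\end{equation}
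(The second formula is the radial form of Pohozaev's identity \cite{Po}.) Thus
$F$ is nonincreasing and $|U|^{p+1}\le F\le F(0)=1$, which is i). Now
\eqref{ode} gives $(rU')'\ge-r$, and two integrations give ii).

To prove iii), let $r_1$ be the first zero of $U$. On $[0,r_1]$ we have
$0\le U\le1$, and so
\[
(r^2F+2rU')'=2rU^p(U-1)\le0 .
\]
Integrating from $0$, we find $-U'/r\ge F/2\ge0$ on $(0,r_1]$. Hence, by
\eqref{energy},
\[
F'=(p+1)\,U'\cdot\frac{-U'}{r}\le\frac{p+1}{2}\,U'F\qquad\text{on }(0,r_1].
\]
This says that $Fe^{-(p+1)U/2}$ is nonincreasing on $[0,r_1]$. Comparing its
values at the endpoints, we obtain $F(r_1)\le e^{-(p+1)/2}$. Therefore
\[
|U(r)|^{p+1}\le F(r)\le F(r_1)\le e^{-(p+1)/2}\qquad\text{for }r_1\le r\le R,
\]
and iii) follows.
\end{proof}

\begin{rem}
For sign-changing solutions, $-\min U$ tends to a limit close to $0.48$ as
$p\to\infty$; see \cite{GGP,IS}. Our constant $e^{-1/2}\approx0.61$ is larger,
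but it is valid for all $p$.
\end{rem}

\section{Spectral analysis}\label{spectral}

The function $\varphi(x)=\varphi_1(x/R)$ is a first Dirichlet eigenfunction of
the operator $-\Delta-p|U|^{p-1}$ in $B$. Writing $-\mu$ for the eigenvalue, we
have
\begin{equation}\label{eigen}
-\Delta\varphi=\big(p|U|^{p-1}-\mu\big)\varphi,\quad \varphi>0
\quad\text{in }B,\qquad \varphi=0\quad\text{on }\partial B.
\end{equation}

\begin{lem}\label{mu}
If $p\ge5$, then $\mu\ge10/9$.
\end{lem}

\begin{proof}
Put $s=1-r^2/4$, and let $\psi=s^2$ for $r\le2$ and $\psi=0$ for $r>2$. By
Proposition~\ref{bounds}~ii), $\psi\in H^1_0(B)$. For $r\le2$ we have
$U\ge s\ge0$ and $|\nabla\psi|^2=r^2s^2=4s^2(1-s)$. Since $r\,dr=-2\,ds$,
Rayleigh's principle yields
\begin{align*}
\mu&\ge\frac{\int_B\big(p|U|^{p-1}\psi^2-|\nabla\psi|^2\big)}{\int_B\psi^2}
\ge\frac{\int_0^1\big(ps^{p+3}-4s^2(1-s)\big)\,ds}{\int_0^1s^4\,ds}\\
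&=5\Big(\frac{p}{p+4}-\frac13\Big)\ge5\Big(\frac59-\frac13\Big)=\frac{10}9.
\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{keylemma}
Inequality \eqref{key} holds for every $p>1$.
\end{lem}

\begin{proof}
Multiply \eqref{eigen} by $U$ and integrate by parts twice. As in
\cite[Section~4]{DPS}, this gives
$\mu\int_BU\varphi=(p-1)\int_B|U|^{p-1}U\varphi$, that is,
\begin{equation}\label{testU}
\frac{p\mu}{p-1}\int_BU\varphi=\int_Bp|U|^{p-1}U\varphi .
\end{equation}
Next integrate \eqref{eigen} itself. The outer normal derivative of $\varphi$ is
nonpositive, so
\begin{equation}\label{test1}
0\ge\int_{\partial B}\partial_\nu\varphi
=\int_B\big(\mu-p|U|^{p-1}\big)\varphi .
\end{equation}
The sum of \eqref{testU} and \eqref{test1} is \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{sign}]
By Proposition~\ref{bounds}, $-e^{-1/2}\le U\le1$. At points where $U\ge0$,
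\[
pU^{p-1}(1-U)\le\int_U^1ps^{p-1}\,ds\le1 .
\]
At points where $U<0$ we use that $pe^{-(p-1)/2}$ decreases for $p\ge5$, and
that $e>2.7$, to get
\[
p|U|^{p-1}(1-U)\le5e^{-2}\big(1+e^{-1/2}\big)
<\frac{5\cdot1.62}{7.29}=\frac{10}9 .
\]
By Lemma~\ref{mu}, it follows that $p|U|^{p-1}(1-U)<\mu$ throughout $B$. Since
$\mu>0$, Lemma~\ref{keylemma} gives $\int_BU\varphi>0$. Finally,
$\int_\Omega u\varphi_1=R^{-2}\int_BU\varphi$.
\end{proof}

We turn to the blowup criterion, whose mechanism is known. The first mode of
the linearized flow moves the solution to one side of $u$ \cite{CDW1,CDW3}, and
a solution lying strictly on one side of a sign-changing stationary solution
blows up \cite{GW,CDW1}. For the second fact we use Kaplan's method \cite{Ka}
in a nodal region. We take for granted only continuous dependence on the
initial value, the maximum principle and linear parabolic smoothing; see, e.g.,
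\cite{QS}.

\begin{proof}[Proof of Proposition~\ref{criterion}]
The equation is odd, so we may suppose that $\int_\Omega u\varphi_1>0$. Let
$v_\lambda$ be the solution of \eqref{NLH} with $v_0=\lambda u$, and set
$w_\lambda=(v_\lambda-u)/(\lambda-1)$ for $\lambda\ne1$.

\medskip
\noindent\textbf{Step 1.} \emph{There is $\tau>0$ such that, for all
$\lambda\ne1$ near $1$, $v_\lambda$ exists on $[0,\tau]$ and
$w_\lambda(\tau)>0$ in $\Omega$.}

\smallskip
Let $X=C^1(\overline\Omega)\cap C_0(\Omega)$, with the $C^1$ norm. The cone
\[
P=\{g\in X:\ g>0\text{ in }\Omega,\ \partial_\nu g<0\text{ on }\partial\Omega\}
\]
is open in $X$, and it contains $\varphi_1$ by Hopf's lemma. Let
$w(t)=e^{-tL}u$. The first eigenvalue $\lambda_1$ of $L$ is simple, so
$e^{\lambda_1t}w(t)\to c\varphi_1$ in $L^2(\Omega)$ as $t\to\infty$, with $c>0$.
The convergence also holds in $X$, because $e^{-L}$ is bounded from
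$L^2(\Omega)$ to $X$. We may therefore fix $\tau>0$ with $w(\tau)\in P$.

By continuous dependence, $v_\lambda$ exists on $[0,\tau]$ for $\lambda$ near
$1$, and $v_\lambda\to u$ uniformly on $Q=\overline\Omega\times[0,\tau]$ as
$\lambda\to1$. Hence
\[
a_\lambda:=p\int_0^1|u+s(v_\lambda-u)|^{p-1}\,ds\ \longrightarrow\
a:=p|u|^{p-1}\qquad\text{uniformly on }Q.
\]
Now $(\partial_t-\Delta)w_\lambda=a_\lambda w_\lambda$ and $w_\lambda(0)=u$. So
$z=w_\lambda-w$ has zero initial and boundary values, and
\[
z_t-\Delta z=a_\lambda z+(a_\lambda-a)w .
\]
Duhamel's formula and Gronwall's lemma show that $z\to0$ uniformly on $Q$ as
$\lambda\to1$. The right-hand side then tends to zero uniformly as well. Using
Duhamel's formula again, with the estimate
$\|e^{t\Delta}g\|_X\le Ct^{-1/2}\|g\|_\infty$ for $0<t\le\tau$, we get
$z(\tau)\to0$ in $X$. Thus $w_\lambda(\tau)\in P$ for $\lambda$ near $1$.

\medskip
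\noindent\textbf{Step 2.} \emph{For $\lambda$ as in Step 1, $v=v_\lambda$ is not
global.}

\smallskip
Suppose that it is. By Step 1, either $v(\tau)>u$ in $\Omega$ or $v(\tau)<u$ in
$\Omega$. Replacing $(u,v)$ by $(-u,-v)$ if necessary, we may assume the former.
Then $v(t)\ge u$ for all $t\ge\tau$, by comparison. Since $u$ changes sign, in
either case it has a nodal region $D$, a disc or an annulus, in which $u>0$. Put
\[
y(t)=\int_D u\,\big(v(t)-u\big),\qquad t\ge\tau,
\]
so that $y(\tau)>0$. On $\partial D$ we have $u=0$, $\partial_\nu u\le0$ and
$v\ge0$. Green's formula therefore gives
\[
\int_Du\,\Delta v=\int_Dv\,\Delta u-\int_{\partial D}v\,\partial_\nu u
\ge-\int_Du^pv .
\]
In $D$ we have $v\ge v-u\ge0$ and, since $p\ge2$, also
$v^{p-1}-u^{p-1}\ge(v-u)^{p-1}$. With H\"older's inequality we obtain
\[
y'\ge\int_Duv\,\big(v^{p-1}-u^{p-1}\big)\ge\int_Du\,(v-u)^p
\ge\Big(\int_Du\Big)^{1-p}y^p .
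\]
No function with $y(\tau)>0$ satisfies this inequality on all of
$[\tau,\infty)$. This contradiction shows that $\lambda u\in\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{sign}, applied to $u$ or to $-u$, gives
$\int_\Omega u\varphi_1\ne0$. Proposition~\ref{criterion} then gives the
conclusion.
\end{proof}

\end{document}
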